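# Small area-constrained Willmore tori in Riemannian three-manifolds: a short proof via conformal invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the existence and generic multiplicity theorems of Ikoma, Malchiodi and Mondino for embedded Willmore tori of small prescribed area in closed three-manifolds. A three-dimensional metric is conformally flat to second order at each point. We deduce that the first correction to the energy of any small Willmore torus is the integral of the Einstein tensor evaluated on its normal. This one formula replaces the energy expansions on symmetric and on degenerating tori used in the earlier proofs. It also shows that a generic metric carries at least six such tori of each small area.

**AMS subject classification:** 49Q10, 53C21, 53C42, 35J60.

## 1 Introduction

This paper gives a simpler proof of the main results of Ikoma, Malchiodi and Mondino [IMM2] on area-constrained Willmore tori.

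Let $\Sigma$ be a closed surface in a Riemannian three-manifold $(M,g)$, with unit normal $n$, mean curvature $H$ (the sum of the principal curvatures) and trace-free second fundamental form $\mathring A$. Its *Willmore energy* is
$$W_g(\Sigma)=\int_\Sigma H^2\,d\sigma .$$
The critical points of $W_g$ among surfaces of the same area are the *area-constrained Willmore surfaces*. They are the solutions, for some $\lambda\in\mathbb R$, of
$$W'=\lambda H,\qquad\text{where}\quad W':=-2\big(\Delta H+H|\mathring A|^2+H\operatorname{Ric}(n,n)\big).$$

In $\mathbb R^3$ the energy is Möbius invariant. By Marques and Neves [MN], it is minimized among tori by the Möbius images of the Clifford torus $\mathbb T$. This is the torus of revolution with radii $\sqrt2$ and $1$, whose area is
$$a_0:=4\sqrt2\,\pi^2 .$$
In curved spaces, Willmore spheres with and without area constraint were studied by Mondino [Mon], Lamm and Metzger [LM], and Lamm, Metzger and Schulze [LMS]. Small tori were constructed by minimization in [IMM1] and by Morse theory in [IMM2]. The main result of [IMM2] is the following.

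**Theorem 1.1 (Existence).** *Let $(M,g)$ be a smooth closed orientable Riemannian three-manifold. Suppose that its scalar curvature $\operatorname{Sc}$ is a Morse function and that the eigenvalues of $\operatorname{Ric}$ are distinct at each critical point of $\operatorname{Sc}$. Fix $\alpha\in(0,1)$. Then, for all sufficiently small $\varepsilon>0$, $M$ contains a smooth embedded area-constrained Willmore torus of area $a_0\varepsilon^2$.*

*This torus is the normal graph of a function $\varepsilon\varphi_\varepsilon$ over $\exp_{P_\varepsilon}(\varepsilon S_\varepsilon)$. Here $P_\varepsilon\in M$, the surface $S_\varepsilon$ belongs to a fixed compact family of Möbius images of $\mathbb T$, and $\|\varphi_\varepsilon\|_{C^{4,\alpha}(S_\varepsilon)}=O(\varepsilon^2)$.*

**Remark 1.1.** The proof only needs that $\operatorname{Ric}$ is not a multiple of $g$ at one global maximum or minimum point of $\operatorname{Sc}$. See Remark 5.1.

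For the second theorem, let $M$ also be connected. Put $\beta_q=\dim H_q(M;\mathbb Z_2)$, and let $C_q$ be the number of critical points of $-\operatorname{Sc}$ of index $q$. Both numbers are zero unless $0\le q\le3$. As in [IMM2], set
$$\tilde\beta_q=\beta_q+\beta_{q-1}+\beta_{q-2},\qquad \tilde C_q=4C_{q-2}+2C_{q-3}.$$
By Künneth's formula, the $\tilde\beta_q$ are the $\mathbb Z_2$-Betti numbers of $M\times\mathbb{RP}^2$.

**Theorem 1.2 (Generic multiplicity).** *Let $M$ be a closed connected orientable three-manifold. For every $g$ in an open dense set of smooth metrics there is $\varepsilon_0>0$ with the following property. For $0<\varepsilon\le\varepsilon_0$ and $0\le q\le 4$, there are at least $\tilde\beta_q-\tilde C_q$ smooth embedded area-constrained Willmore tori of area $a_0\varepsilon^2$ and index $q$. Counting all indices, there are at least $\sum_q\tilde\beta_q=3\sum_q\beta_q$ such tori.*

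**Remark 1.2.** The bounds for each index are those of [IMM2, Theorem 1.2]. The last assertion improves the total $\sum_{q\le4}(\tilde\beta_q-\tilde C_q)^+$ given there.

**Examples.** Generic metrics on $\mathbb S^3$, $\mathbb S^2\times \mathbb S^1$ and $(\mathbb S^1)^3$ carry at least $6$, $12$ and $24$ such tori of each small area.

### Outline of the strategy

As in [IMM1, IMM2], a Lyapunov–Schmidt reduction leads to a function $\Phi_\varepsilon(P,S)$ of a point $P\in M$ and a Möbius image $S$ of $\mathbb T$. The difficulty is that $S$ can degenerate to a sphere with a vanishing handle.

The shortest earlier route to Theorem 1.1 that we know compares symmetric tori with degenerating ones; see [IMM1, Theorem 1.1] and [IMM2, Remark 5.4]. It rests on two separate energy expansions. These require linearizing the mean curvature in the ambient metric, finding the asymptotics of area-preserving inversions, and estimating the handle and the spherical part separately. The Morse-theoretic proof in [IMM2] needs in addition a sharp expansion of the derivative in the Möbius parameter.

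We keep the comparison argument and the Morse count of those papers. All the expansions are replaced by the formula
$$\Phi_\varepsilon(P,S)=8\pi^2+4\varepsilon^2\int_S G_P(n,n)\,d\sigma+O(\varepsilon^3),\qquad G=\operatorname{Ric}-\tfrac12\operatorname{Sc}\,g. \tag{1.1}$$
It holds for every $S$, and its proof evaluates no integral. By the Gauss equation, the energy of a torus is $4\int G(n,n)$ plus a conformal invariant. This splitting was used for spheres in [LMS, LM]. In dimension three, the quadratic term of the metric in normal coordinates is a conformal factor plus a Lie derivative, a fact familiar from conformal normal coordinates [LP]. The conformal invariant therefore has no term of order $\varepsilon^2$ on a Willmore surface.

After (1.1), degeneration is a Euclidean question about the mean of $n\otimes n$ over $S$. For Theorem 1.1 we only need that this mean tends to its value on the round sphere. For Theorem 1.2 we compute it exactly.

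No result of [IMM1] or [IMM2] is used. Beyond textbook material we quote Weiner's theorem on the second variation at $\mathbb T$ and, for Theorem 1.2, the Morse inequalities on a manifold with boundary.

Section 2 contains the reduction, Section 3 studies the mean of $n\otimes n$, and Section 4 proves (1.1). The theorems are proved in Section 5. The proof of Theorem 1.1 consists of Section 2, Lemma 3.1, Section 4 and the first few lines of Section 5. Everything else, including the appendices, serves only Theorem 1.2.

## 2 Preliminaries

We write $g_0$ for the Euclidean metric, $|\Sigma|$ for the area, and $\langle A,B\rangle=\operatorname{tr}(AB^T)$ for matrices. Under a variation with normal velocity $\psi$, the energy and the area have derivatives $\int W'\psi\,d\sigma$ and $\int H\psi\,d\sigma$.

The Gauss equation reads $H^2=2|\mathring A|^2+4K+4G(n,n)$, where $K$ is the Gauss curvature. For a torus, the Gauss–Bonnet theorem then gives
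$$W_g(\Sigma)=2U_g(\Sigma)+4\int_\Sigma G(n,n)\,d\sigma,\qquad U_g(\Sigma):=\int_\Sigma|\mathring A|^2\,d\sigma. \tag{2.1}$$
The functional $U_g$ depends only on the conformal class of $g$.

**Proposition 2.1** (Weiner [Wei]). *Let $S\subset\mathbb R^3$ be a compact Möbius image of $\mathbb T$. Then $W_{g_0}(S)=8\pi^2$ and $W'=0$. The linearization $L_S$ of $W'$ is a non-negative self-adjoint elliptic operator of order four. Its kernel $J_S$ has dimension $8$ and consists of the normal components of the infinitesimal Möbius transformations.*

On the minimal Clifford torus in $\mathbb S^3$ the corresponding operator is a positive multiple of $(\Delta+2)(\Delta+4)$, and the eigenvalues of $-\Delta$ are $2(l^2+m^2)$ with $l,m\in\mathbb Z$. Conformal invariance carries the statement to $S$.

### 2.1 Notation and the family of model tori

Let
$$\mathcal T=\{(\pm e,\omega)\;:\;e,\omega\in\mathbb R^3,\ |e|=1,\ \omega\perp e,\ |\omega|<1\}.$$
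This is an open disc bundle over $\mathbb{RP}^2$. Through $V=\operatorname{span}(e,\mathbf e_4+\omega)$, it parametrizes the two-planes of $\mathbb R^4$ that make an angle less than $\pi/4$ with $\mathbf e_4$. The angle is $\arctan|\omega|$. Consequently the tori
$$T_{e,\omega}=\{\xi\in\mathbb S^3:\ |\xi_V|=|\xi_{V^\perp}|\}$$
are exactly the rotated copies of the minimal Clifford torus that miss $\mathbf e_4$.

Project $T_{e,\omega}$ stereographically from $\mathbf e_4$, and dilate the image about the origin so that its area is $a_0$. Call the result $S_{e,\omega}$. Then $S_{\mathbf e_3,0}=\mathbb T$, and $RS_{e,\omega}=S_{Re,R\omega}$ for $R\in O(3)$. We write $S\in\mathcal T$ for $S=S_{e,\omega}$, and set
$$K_S=\Big\{v\in J_S:\ \int_S Hv\,d\sigma=0\Big\}.$$

**Lemma 2.2.** *The normal velocity of the family $(y,S')\mapsto y+S'$ at $(0,S)$ is an isomorphism $\mathbb R^3\times T_S\mathcal T\to K_S$.*

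*Proof.* The Lie algebra of the Möbius group is spanned by the rotations of $\mathbb S^3$, the translations and the dilation. So $J_S$ is spanned by the image of our map together with $\langle x,n\rangle$. Since $\dim J_S=8$, the image has dimension $7$. It lies in $K_S$ because the area is constant along the family. Finally, $\dim K_S=7$ because $\int_S H\langle x,n\rangle\, d\sigma=2a_0\neq0$. ∎

Orientable three-manifolds are parallelizable, so we fix a global orthonormal frame and identify each $T_PM$ with $\mathbb R^3$. Put
$$\mathcal Z=M\times\mathcal T,\qquad \mathcal Z_r=\{|\omega|\le r\}\subset\mathcal Z\quad(0\le r<1).$$
Each $\mathcal Z_r$ is compact.

Let $g_{ij}$ be the components of $g$ in normal coordinates at $P$, and let $g_\varepsilon$ be the metric with components $g_{ij}(\varepsilon x)$. For $\varepsilon>0$, the chart $x\mapsto\exp_P(\varepsilon x)$ is an isometry from $g_\varepsilon$ to $\varepsilon^{-2}g$. As $W$ is scale invariant, it is enough to find constrained Willmore tori of area $a_0$ for $g_\varepsilon$.

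On bounded sets, $g_\varepsilon$ is smooth in $(\varepsilon,P,x)$ across $\varepsilon=0$, and $g_\varepsilon=g_0+O(\varepsilon^2)$. The transition maps between these charts are also smooth across $\varepsilon=0$, and Taylor's formula gives
$$\varepsilon^{-1}\exp_P^{-1}\big(\exp_{\exp_P(\varepsilon y)}(\varepsilon x)\big)=y+x+O(\varepsilon). \tag{2.2}$$

### 2.2 Finite-dimensional reduction

We follow the variational scheme of [AB], as in [IMM1]. For a small function $\varphi$ on $S$, let $S[\varphi]$ be its normal graph in the metric $g_\varepsilon$. Functions on $S[\varphi]$ are regarded as functions on $S$. Smooth dependence on $S$ refers to local parametrizations of the family by a fixed torus.

**Proposition 2.3.** *Fix $r<1$. For small $|\varepsilon|$ and $z=(P,S)$ in a neighbourhood of $\mathcal Z_r$, there are $\varphi\in C^{4,\alpha}(S)$, $\lambda\in\mathbb R$ and $\kappa\in K_S$, smooth in $(\varepsilon,z)$ and uniformly $O(\varepsilon^2)$, such that $\Sigma=S[\varphi]$ is a smooth embedded torus satisfying*
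$$W'-\lambda H=\kappa,\qquad |\Sigma|=a_0\qquad\text{in the metric }g_\varepsilon. \tag{2.3}$$
*Set $\Phi_\varepsilon(z)=W_{g_\varepsilon}(\Sigma)$. If $\varepsilon>0$ is small and $z\in\mathcal Z_r$ is a critical point of $\Phi_\varepsilon$, then $\kappa=0$, so that $\Sigma$ is an area-constrained Willmore torus.*

*Proof.* We solve (2.3) for $(\varphi,\lambda,\kappa)$ with $\varphi\perp K_S$ in $L^2(S)$. At $\varepsilon=0$ we have the solution $(0,0,0)$, and the linearization there is
$$(\varphi,\lambda,\kappa)\mapsto\Big(L_S\varphi-\lambda H-\kappa,\ \int_SH\varphi\,d\sigma\Big)\in C^{0,\alpha}(S)\times\mathbb R .$$
This map is Fredholm of index zero, because $L_S$ is. Suppose that $(\varphi,\lambda,\kappa)$ lies in its kernel. Testing the first component with $\kappa$ gives $\kappa=0$, and testing it with $\langle x,n\rangle$ then gives $\lambda=0$. Hence $\varphi\in J_S$, and the second component gives $\varphi\in K_S$. So $\varphi=0$, and the linearization is invertible.

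The implicit function theorem and the compactness of $\mathcal Z_r$ give a unique small solution, smooth in $(\varepsilon,z)$. It is $O(\varepsilon^2)$ because $g_\varepsilon-g_0$ is. The torus $\Sigma$ is embedded because $\varphi$ is small, and it is smooth by elliptic regularity.

Now fix $z=(P,S)$. For $(y,S')$ near $(0,S)$, take the torus associated with the point $(\exp_P(\varepsilon y),S')\in\mathcal Z$ and view it in the chart centred at $P$. By (2.2), this family is smooth across $\varepsilon=0$, where it equals $y+S'$. Lemma 2.2 lets us label its normal velocities at $(0,S)$ as $\psi_v$, linearly in $v\in K_S$, with
$$\|\psi_v-v\|_{C^0}\le C|\varepsilon|\,\|v\|_{L^2}. \tag{2.4}$$
All tori of the family have area $a_0$, so $\int_\Sigma H\psi_v\,d\sigma=0$. If $z$ is critical, we choose $v=\kappa$ and obtain
$$0=\int_\Sigma W'\psi_\kappa\,d\sigma=\int_\Sigma\kappa\,\psi_\kappa\,d\sigma\ge(1-C\varepsilon)\|\kappa\|_{L^2}^2 .$$
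Hence $\kappa=0$. ∎

## 3 On the normals of degenerating Clifford tori

For a closed surface $S\subset\mathbb R^3$, define the trace-free symmetric matrix
$$\mathcal N(S)=\frac1{|S|}\int_S\Big(n\otimes n-\frac13I\Big)\,d\sigma .$$
It is unchanged by translations and dilations, and $\mathcal N(RS)=R\,\mathcal N(S)R^T$ for $R\in O(3)$. In particular it vanishes on round spheres.

**Lemma 3.1.** *One has $\mathcal N(S_{e,0})=\frac14\big(e\otimes e-\frac13I\big)$. Moreover, $\mathcal N(S_{e,\omega})\to0$ uniformly as $|\omega|\to1$.*

*Proof.* In the usual angles on $\mathbb T$ we have $n_3=\sin v$ and $d\sigma=(\sqrt2+\cos v)\,du\,dv$. So $n_3^2$ has mean $\frac12$, and rotational symmetry gives the first claim.

Next take any sequence with $|\omega|\to1$. Then $d=\operatorname{dist}(\mathbf e_4,T_{e,\omega})\to0$. Put $T'=(T_{e,\omega}-\mathbf e_4)/d$. Stereographic projection is the restriction of the inversion $\xi\mapsto\mathbf e_4+2(\xi-\mathbf e_4)/|\xi-\mathbf e_4|^2$. Hence, up to a translation and a dilation, $S_{e,\omega}$ is the image of $T'$ under $\iota(y)=y/|y|^2$.

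The tori $T_{e,\omega}$ are all congruent to one compact embedded surface. Therefore $|T'\cap B_\varrho|\le C\varrho^2$ for all $\varrho$, and a subsequence of the $T'$ converges smoothly on compact sets to a plane in $\mathbb R^3$ at distance $1$ from the origin. The map $\iota$ sends this plane to a round sphere minus a point. Summing over dyadic annuli gives
$$|\iota(T'\setminus B_\varrho)|=\int_{T'\setminus B_\varrho}|y|^{-4}\,d\sigma\le C\varrho^{-2}.$$
Pass to the limit along the subsequence, and then let $\varrho\to\infty$. This shows that $\mathcal N(S_{e,\omega})$ converges to the value of $\mathcal N$ on the sphere, which is $0$. ∎

For Theorem 1.2 we need the following sharper statement. It is read off from an exact formula in Appendix I.

**Proposition 3.2.** *There are smooth functions $s,\tau$ on $[0,1)$ such that*
$$\mathcal N\big(S_{\mathbf e_3,\sqrt t\,\mathbf e_1}\big)=s(t)\operatorname{diag}\big(\tau(t)-1,\,-\tau(t),\,1\big), \tag{3.1}$$
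*and the following hold.*

(i) *$s>0$, $s'<0$, $\tau(0)=\frac12$ and $\tau'>0$.*

(ii) *As $t\to1$, one has $s\to0$, $\tau\to1$ and $s\tau'/s'\to0$.*

(iii) *The derivative of (3.1) at $t=0$ is $\frac1{32}\operatorname{diag}(5,3,-8)$.*

(iv) *Tori corresponding to different points of $\mathcal T$ are not translates of each other.*

## 4 Asymptotics of the Willmore energy on small tori

The next lemma is the key step.

**Lemma 4.1.** *Let $S\subset\mathbb R^3$ be any torus with $W'=0$. Then, uniformly in $P$,*
$$W_{g_\varepsilon}(S)=W_{g_0}(S)+4\varepsilon^2\int_SG_P(n,n)\,d\sigma+O(\varepsilon^3),$$
*where $n$ and $d\sigma$ are Euclidean.*

*Proof.* The Einstein tensor of $g_\varepsilon$ is $\varepsilon^2G_P+O(\varepsilon^3)$. By (2.1), it suffices to show that $U_{g_\varepsilon}(S)=U_{g_0}(S)+O(\varepsilon^3)$.

We have $g_\varepsilon=g_0+\varepsilon^2h+O(\varepsilon^3)$ with $h_x(v,v)=-\frac13\operatorname{Rm}_P(x,v,v,x)$. In dimension three, the curvature tensor is determined by the Schouten tensor $B=\operatorname{Ric}_P-\frac14\operatorname{Sc}_P\,g_0$, and
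$$h_x(v,v)=-\tfrac13\Big(B(x,x)|v|^2+B(v,v)|x|^2-2B(x,v)\langle x,v\rangle\Big).$$
The vector field $X(x)=\frac13B(x,x)\,x-\frac16|x|^2Bx$ satisfies
$$(\mathcal L_Xg_0)(v,v)=2\langle D_vX,v\rangle=\tfrac23B(x,x)|v|^2-\tfrac13B(v,v)|x|^2+\tfrac23B(x,v)\langle x,v\rangle .$$
Therefore
$$h=\mathcal L_Xg_0-B(x,x)\,g_0 .$$
Now differentiate $g\mapsto U_g(S)$ at $g_0$. In the direction $B(x,x)g_0$, the derivative vanishes by conformal invariance. In the direction $\mathcal L_Xg_0$, it equals the first variation of $U_{g_0}=\frac12W_{g_0}$ as $S$ moves along the flow of $X$. This vanishes because $W'=0$. So the derivative in the direction $h$ is zero. ∎

Define $f:\mathcal Z\to\mathbb R$ by
$$f(P,S)=\frac1{|S|}\int_SG_P(n,n)\,d\sigma=-\frac16\operatorname{Sc}_P+\langle\operatorname{Ric}_P,\mathcal N(S)\rangle . \tag{4.1}$$

**Proposition 4.2.** *For each $r<1$, the functions $f_\varepsilon=(\Phi_\varepsilon-8\pi^2)/(4a_0\varepsilon^2)$ converge to $f$ on $\mathcal Z_r$, with all derivatives, as $\varepsilon\to0$.*

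*Proof.* We have $\varphi=O(\varepsilon^2)$, and so $W'=O(\varepsilon^2)$ on $S[\vartheta\varphi]$ for $0\le\vartheta\le1$. Integrating the first variation in $\vartheta$ gives $\Phi_\varepsilon(P,S)=W_{g_\varepsilon}(S)+O(\varepsilon^4)$. With Lemma 4.1, this proves (1.1). Since $\Phi_\varepsilon(z)$ is smooth in $(\varepsilon,z)$, Taylor's formula shows that $f_\varepsilon(z)$ extends smoothly to $\varepsilon=0$, with value $f(z)$. ∎

## 5 Proof of the main theorems

*Proof of Theorem 1.1.* Let $P_0$ be a maximum point of $\operatorname{Sc}$, and put $m=-\frac16\operatorname{Sc}_{P_0}$. Since $\operatorname{Ric}_{P_0}$ is not a multiple of the metric, some unit vector $e$ satisfies $\operatorname{Ric}_{P_0}(e,e)<\frac13\operatorname{Sc}_{P_0}$. By (4.1) and Lemma 3.1,
$$f(P_0,S_{e,0})=m+\tfrac14\Big(\operatorname{Ric}_{P_0}(e,e)-\tfrac13\operatorname{Sc}_{P_0}\Big)=m-2\delta\qquad\text{for some }\delta>0 .$$
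By the same lemma we can fix $r\in(0,1)$ such that $f\ge m-\delta$ on $\partial\mathcal Z_r$. Proposition 4.2 then shows that, for all small $\varepsilon>0$, the minimum of $\Phi_\varepsilon$ over $\mathcal Z_r$ is attained at an interior point $(P_\varepsilon,S_\varepsilon)$. Proposition 2.3 gives the torus and the estimate on its graph function. ∎

**Remark 5.1.** Maximizing instead gives a second torus, with larger energy. Moreover, $f(P,S_{e,0})=\frac14(\operatorname{Ric}_P(e,e)-\operatorname{Sc}_P)$. So the minimization works whenever
$$3\max_{P,e}\big(\operatorname{Sc}_P-\operatorname{Ric}_P(e,e)\big)>2\max_P\operatorname{Sc}_P .$$
This inequality and its counterpart for maximization are the hypotheses of [IMM1, Theorem 1.1].

We turn to Theorem 1.2. The *index* of a solution of $W'=\lambda H$ is the index of the second variation $Q$ of $W-\lambda|\cdot|$ on the space
$$E=\Big\{w\in W^{2,2}(\Sigma):\int_\Sigma Hw\,d\sigma=0\Big\}.$$

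**Lemma 5.2.** *Fix $r<1$. For small $\varepsilon>0$, the torus associated with a critical point $z\in\mathcal Z_r$ of $\Phi_\varepsilon$ has the same index as $z$.*

*Proof.* In the notation of the proof of Proposition 2.3, let
$$E_0=\{\psi_v:v\in K_S\},\qquad E_1=\Big\{w\in E:\int_\Sigma wv\,d\sigma=0\ \text{ for all }v\in K_S\Big\}.$$
By (2.4), $E=E_0\oplus E_1$. On $E_0$, the form $Q$ is the Hessian of $\Phi_\varepsilon$ in the coordinates $(y,S')$.

Write $Q(w,w')=\int_\Sigma wLw'\,d\sigma$, where $L$ is the linearization of $W'-\lambda H$ at fixed $\lambda$. Differentiating (2.3) along the family gives $L\psi_v=\dot\lambda H+\dot\kappa$. Here $\dot\kappa\in K_S$, because $\kappa$ vanishes at $z$. Hence $Q(E_0,E_1)=0$.

It remains to show that $Q$ is positive definite on $E_1$. Let $v_1,\dots,v_7$ be an orthonormal basis of $K_S$, and consider
$$Q(w,w)+\Big(\int_\Sigma Hw\,d\sigma\Big)^2+\sum_i\Big(\int_\Sigma wv_i\,d\sigma\Big)^2 .$$
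At $\varepsilon=0$ this form is positive definite on $W^{2,2}$ by Proposition 2.1, and hence coercive by Gårding's inequality. Coercivity persists for small $\varepsilon$, uniformly on $\mathcal Z_r$, because the coefficients change by $O(\varepsilon^2)$. On $E_1$ the form equals $Q$. ∎

The next count is that of [IMM2], applied to the explicit function $f$.

**Lemma 5.3.** *Under the hypotheses of Theorem 1.1, the following hold for all $r$ close to $1$.*

(i) *The function $f$ has no critical point with $|\omega|\ge r$. The same is true for all metrics near $g$.*

(ii) *The restriction $f|_{\partial\mathcal Z_r}$ is a Morse function. It has exactly $\tilde C_q$ critical points of index $q$ at which the outward derivative of $f$ is negative.*

*Proof.* The map $(t,R)\mapsto(\pm R\mathbf e_3,\sqrt t\,R\mathbf e_1)$ is a double covering of $\{\omega\ne0\}\subset\mathcal T$ by $(0,1)\times SO(3)$. In these variables, (3.1) gives
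$$f=-\tfrac16\operatorname{Sc}_P+s(t)F_{\tau(t)}(P,R),\qquad F_\tau(P,R)=\big\langle\operatorname{Ric}_P,\,R\operatorname{diag}(\tau-1,-\tau,1)R^T\big\rangle .$$
By Proposition 3.2(ii), as $t\to1$,
$$\Big(d_Pf,\ \frac{d_Rf}{s},\ \frac{\partial_tf}{s'}\Big)\longrightarrow\Big(-\frac16\,d\operatorname{Sc},\ d_RF_1,\ F_1\Big)\quad\text{in }C^1(M\times SO(3)), \tag{5.1}$$
locally uniformly in $g$. By Lemma 6.1 in Appendix II, the limit vanishes nowhere. This proves (i).

By the same lemma and the hypothesis on $\operatorname{Sc}$, the zeros of $(-\frac16d\operatorname{Sc},d_RF_1)$ are non-degenerate, since the derivative there is block triangular with invertible diagonal blocks. So, for fixed $t$ near $1$, the critical points of $f$ in $(P,R)$ correspond bijectively to these zeros and converge to them.

Rescale the $R$-directions by $s^{-1/2}$. The mixed terms of the Hessian become $O(s^{1/2})$, so the Hessian converges to $(-\frac16\nabla^2\operatorname{Sc})\oplus\nabla_R^2F_1$. The critical points are therefore non-degenerate, and the indices of the two blocks add.

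Since $s'<0$, (5.1) shows that the outward derivative at such a point is negative exactly when $F_1>0$. By Lemma 6.1, over each critical point of $\operatorname{Sc}$ this occurs for eight rotations of index $2$ and four of index $3$. Dividing by the degree of the covering gives $4C_{q-2}+2C_{q-3}$. ∎

Since $S_{e,-\omega}=-S_{e,\omega}$, the function $f$ is even in $\omega$. Hence every critical point of its restriction to $\mathcal Z_0=M\times\mathbb{RP}^2$ is a critical point of $f$.

**Lemma 5.4.** *The metrics that satisfy the hypotheses of Theorem 1.1, and for which $f$ and $f|_{\mathcal Z_0}$ are Morse functions, form an open dense set in the $C^\infty$ topology.*

*Proof.* Openness follows from Lemma 5.3(i) and the compactness of $\mathcal Z_r$. We prove density within each conformal class.

**Step 1:** *A family of perturbations.* Choose a finite-dimensional space $\mathcal V\subset C^\infty(M)$ that realizes every $3$-jet at every point. For instance, embed $M$ in a Euclidean space and take the polynomials of degree at most three. For $u\in\mathcal V$, consider the metric $e^{2u}g$, with the frame multiplied by $e^{-u}$. When $u$ varies in the direction $v$, the matrix of the Ricci tensor and the function $f$ have derivatives
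$$-\nabla^2v-(\Delta v)I-2v\operatorname{Ric}\qquad\text{and}\qquad\big\langle\tfrac23I-\mathcal N,\nabla^2v\big\rangle-2vf .$$
The matrix $\frac23I-\mathcal N$ is the mean of $I-n\otimes n$, so it is positive definite.

Fix $(P,S)$. Functions $v$ with $v(P)=0$ and $dv(P)=0$ produce every variation of $\operatorname{Ric}_P$. If the $3$-jet of $v$ at $P$ is $\ell^3$, with $\ell\ne0$ linear, then $\operatorname{Ric}_P$ does not vary, while $d_Pf$ varies by a positive multiple of $\ell$. Thus
$$u\mapsto(\operatorname{Ric}_P,d_Pf)\quad\text{is a submersion.}$$
The same argument with $\mathcal N=0$ applies to $u\mapsto(\operatorname{Ric}_P,d\operatorname{Sc}_P)$.

**Step 2:** *Transversality.* The map $\mathcal N$ is an immersion on $\{\omega=0\}$ by Lemma 3.1. It is also an immersion on $\{\omega\neq0\}$. Indeed, for $t>0$ the diagonal entries of (3.1) are distinct. So a non-zero infinitesimal rotation changes (3.1) by a non-zero off-diagonal matrix, whereas the $t$-derivative is diagonal and non-zero.

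Since $d_Sf=\langle\operatorname{Ric}_P,d\mathcal N\rangle$, Step 1 and the parametric transversality theorem show that, for almost every $u$, the functions $\operatorname{Sc}$, $f|_{\mathcal Z_0}$ and $f|_{\mathcal Z\setminus\mathcal Z_0}$ are Morse.

Let $\mathcal B$ be the set of symmetric matrices whose eigenvalues, in some order, satisfy
$$\rho_1=\rho_2\qquad\text{or}\qquad5\rho_1+3\rho_2=8\rho_3 .$$
This is a proper real algebraic set. Real algebraic sets are finite unions of submanifolds, so parametric transversality also applies to the following two sets of conditions.

- The conditions $d\operatorname{Sc}_P=0$ and $\operatorname{Ric}_P\in\mathcal B$ have codimension at least $3+1>\dim M$.
- A point $(P,\pm e)$ is critical for $f|_{\mathcal Z_0}$ when $d_Pf=0$ and $e$ is an eigenvector of $\operatorname{Ric}_P$. Together with $\operatorname{Ric}_P\in\mathcal B$, these conditions have codimension at least $3+2+1>\dim\mathcal Z_0$.

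So, for almost every $u$, we have $\operatorname{Ric}_P\notin\mathcal B$ at all critical points of $\operatorname{Sc}$ and of $f|_{\mathcal Z_0}$.

**Step 3:** *The directions normal to $\mathcal Z_0$.* At a critical point $(P,\pm e)$ of $f|_{\mathcal Z_0}$, evenness in $\omega$ shows that the Hessian of $f$ has no mixed terms. By Proposition 3.2(iii), the quadratic term in $\omega$ is
$$\tfrac1{32}\Big(5\operatorname{Ric}_P(\omega,\omega)+3\operatorname{Ric}_P(e\times\omega,e\times\omega)-8|\omega|^2\operatorname{Ric}_P(e,e)\Big).$$
Let $\rho_3$ be the eigenvalue of $e$, and $\rho_1,\rho_2$ the other two. This form on $e^\perp$ has eigenvalues $\frac1{32}(5\rho_1+3\rho_2-8\rho_3)$ and $\frac1{32}(5\rho_2+3\rho_1-8\rho_3)$. Neither vanishes, because $\operatorname{Ric}_P\notin\mathcal B$. So $f$ is a Morse function for almost every $u$. ∎

We use the Morse inequalities in the following form; see [MVS], and [Lau, Theorem A] for a modern proof.

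**Theorem 5.5.** *Let $f$ be a smooth function on a compact manifold $Y$ with boundary. Suppose that its critical points are non-degenerate and interior, and that $f|_{\partial Y}$ is Morse. Let $m_q$ be the number of critical points of $f$ of index $q$. Let $m_q'$ be the number of critical points of $f|_{\partial Y}$ of index $q$ at which the outward derivative of $f$ is negative. Then $m_q+m_q'\ge\dim H_q(Y;\mathbb Z_2)$.*

*Proof of Theorem 1.2.* Take $g$ as in Lemma 5.4 and $r$ as in Lemma 5.3. The manifold $\mathcal Z_r$ deformation retracts onto $\mathcal Z_0=M\times\mathbb{RP}^2$. By Theorem 5.5, $f$ has at least $\tilde\beta_q-\tilde C_q$ critical points of index $q$. By the ordinary Morse inequalities for $f|_{\mathcal Z_0}$, it has at least $\sum_q\tilde\beta_q$ critical points in total.

By Proposition 4.2, each critical point $z$ of $f$ gives, for all small $\varepsilon$, a critical point $z_\varepsilon\to z$ of $\Phi_\varepsilon$ with the same index. Proposition 2.3 and Lemma 5.2 turn $z_\varepsilon$ into an area-constrained Willmore torus of that index.

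Finally, suppose that $z=(P,S)$ and $z'=(P',S')$ give the same torus along a sequence $\varepsilon\to0$. Then the base points of $z_\varepsilon$ and $z_\varepsilon'$ are at distance $O(\varepsilon)$, so $P=P'$. By (2.2), $S$ is a translate of $S'$, and Proposition 3.2(iv) gives $z=z'$. So the tori are distinct for small $\varepsilon$. ∎

## 6 Appendices

### 6.1 Appendix I: proof of Proposition 3.2

We use the classical description of these tori as Dupin cyclides; see [CDH]. Their area and enclosed volume are known in hypergeometric form [BYY]. Here we compute $\mathcal N$.

**Step 1:** *Parametrization.* Write $\sqrt t=\tan\theta$ with $0\le\theta<\pi/4$, and put $\mu=\cos2\theta$, $\nu=\sin2\theta$. The torus $T_{\mathbf e_3,\sqrt t\,\mathbf e_1}$ has the equation
$$\mu(\xi_4^2-\xi_1^2)+2\nu\,\xi_1\xi_4=\xi_2^2-\xi_3^2 .$$
If $y$ is the stereographic image of $\xi$, then $\xi$ is proportional to $(2y,|y|^2-1)$. In the variable $x=\mu y+\nu\mathbf e_1$, the equation becomes
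$$(|x|^2-1)^2=4(x_1-\nu)^2+4\mu(x_2^2-x_3^2).$$
Put $a=\sqrt2\cos\theta$, $c=\sqrt2\sin\theta$ and $b=\sqrt{a^2-c^2}$, so that $c<1<a$. The equation is then equivalent to
$$(|x|^2+b^2-1)^2=4(ax_1-c)^2+4b^2x_2^2. \tag{6.1}$$
This is the envelope of the spheres with centre $(a\cos u,b\sin u,0)$ and radius $1-c\cos u$. Define
$$D=a-c\cos u\cos v,\qquad n=\frac1D\big(c-a\cos u\cos v,\ -b\sin u\cos v,\ b\sin v\big),$$
$$X=(a\cos u,\,b\sin u,\,0)+(1-c\cos u)\,n=\Big(\frac c{\cos v},\,0,\,b\tan v\Big)+\Big(1-\frac a{\cos v}\Big)n,$$
where the last expression holds for $\cos v\ne0$.

The vector $n$ is the image of $\eta=(-\cos u\cos v,-\sin u\cos v,\sin v)$ under the map $\eta\mapsto(c+a\eta_1,b\eta_2,b\eta_3)/(a+c\eta_1)$. This is a conformal map of $\mathbb S^2$ with factor $b/D$. Hence $n_u\perp n_v$, $|n_u|=b|\cos v|/D$ and $|n_v|=b/D$.

The two expressions for $X$ give $X_v=(1-c\cos u)n_v$ and $X_u=(1-a/\cos v)n_u$. So $X$ is an immersion with unit normal $n$ and area element
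$$d\sigma=\frac{b^2(1-c\cos u)(a-\cos v)}{D^2}\,du\,dv .$$
It is tangent to the spheres above, so it covers the torus (6.1).

Put $w=\sqrt t\cos u\cos v$. Then $D=a(1-w)$ and
$$(1-c\cos u)(a-\cos v)=a(1+w)-\cos v-ac\cos u .$$
The substitution $(u,v)\mapsto(u+\pi,\pi-v)$ preserves $n$ and $w$, and changes the sign of the last two terms. Means of functions of $n$ over the torus can therefore be computed with the weight $p=(1+w)/(1-w)^2$.

**Step 2:** *The exact formula.* Let brackets $[\,\cdot\,]$ denote the mean over $(u,v)\in[0,2\pi]^2$. Put $\gamma_j=4^{-j}\binom{2j}j$, so that $\gamma_{j+1}=\frac{2j+1}{2j+2}\gamma_j$. Then $[\cos^{2j}u]=\gamma_j$ and $[\sin^2u\cos^{2j}u]=\gamma_j/(2j+2)$. We have
$$n_2^2=\frac{(1-t)\sin^2u\cos^2v}{(1-w)^2},\qquad n_3^2=\frac{(1-t)\sin^2v}{(1-w)^2}.$$
The coefficient of $w^{2j}$ is $4j+1$ in $p$, and $\frac16(2j+1)(2j+2)(4j+3)$ in $p/(1-w)^2$. Odd powers of $w$ do not contribute to the means. Hence
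$$\mathsf A:=[p]=\sum_{j\ge0}(4j+1)\gamma_j^2t^j,$$
$$3[n_2^2p]=\frac{1-t}2\sum_{j\ge0}(2j+1)(4j+3)\gamma_j\gamma_{j+1}t^j,\qquad 3[n_3^2p]=\frac{1-t}2\sum_{j\ge0}(2j+1)(4j+3)\gamma_j^2t^j .$$
In the last two expressions, the coefficients of $\gamma_j^2t^j$ are respectively
$$\frac{(2j+1)^2(4j+3)}{4(j+1)}-j(4j-1)=4j+1-\frac1{4(j+1)},$$
$$\frac{(2j+1)(4j+3)}2-\frac{2j^2(4j-1)}{2j-1}=4j+1+\frac1{2(1-2j)} .$$
So $3[n_2^2p]=\mathsf A-\mathsf B$ and $3[n_3^2p]=\mathsf A+\mathsf E$, where, by the binomial series,
$$\mathsf B=\sum_{j\ge0}\frac{\gamma_j^2t^j}{4(j+1)}=\frac1\pi\int_0^{\pi/2}\frac{\cos^2\phi\,d\phi}{\sqrt{1-t\sin^2\phi}},$$
$$\mathsf E=\sum_{j\ge0}\frac{\gamma_j^2t^j}{2(1-2j)}=\frac1\pi\int_0^{\pi/2}\sqrt{1-t\sin^2\phi}\,d\phi .$$
The matrix $\mathcal N$ is trace-free, and it is diagonal because (6.1) is even in $x_2$ and in $x_3$. This proves (3.1) with
$$s=\frac{\mathsf E}{3\mathsf A},\qquad\tau=\frac{\mathsf B}{\mathsf E}.$$

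**Step 3:** *Conclusion.* The functions $\mathsf A,\mathsf B,\mathsf E$ are positive, with $\mathsf A'>0$, $\mathsf B'>0$ and $\mathsf E'<0$. The first two terms of the series give
$$s=\tfrac16-\tfrac14t+O(t^2),\qquad\tau=\tfrac12+\tfrac3{16}t+O(t^2).$$
This proves (i) and (iii).

As $t\to1$, both $\mathsf B$ and $\mathsf E$ tend to $1/\pi$, so $\tau\to1$. By Wallis' formula, $\gamma_j^2\asymp1/(j+1)$. Hence $\mathsf A\asymp(1-t)^{-1}$ and $\mathsf A'\asymp(1-t)^{-2}$, while $\mathsf B'$ and $\mathsf E'$ are $O(|\log(1-t)|)$. It follows that
$$s\to0,\qquad |s/s'|\le\mathsf A/\mathsf A'=O(1-t),\qquad\tau'=O(|\log(1-t)|),$$
which proves (ii).

For (iv), note that translates have the same $\mathcal N$. The largest eigenvalue $s$ of $\mathcal N$ determines $|\omega|$, and the eigenspaces determine $\pm e$ and $\pm\omega$. It remains to distinguish $S_{e,\omega}$ from $S_{e,-\omega}$ when $\omega\neq0$.

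Both tori are symmetric about the plane spanned by $e$ and $\omega$, so a translation between them would preserve this plane. The section of (6.1) by $x_2=0$ consists of two circles, with centres $\pm a\mathbf e_1$ and radii $1\mp c$. Thus, in the section of $S_{e,\omega}$, the vector from the centre of the larger circle to that of the smaller one is a positive multiple of $\omega$. A translation cannot reverse this vector. ∎

### 6.2 Appendix II: study of $F_1$

The function $-F_1$ is the function $\mathcal F$ of [IMM2], and the following count agrees with Appendix II there.

**Lemma 6.1.** *If $\operatorname{Ric}_P$ has distinct eigenvalues, then $F_1(P,\cdot)$ is a Morse function on $SO(3)$ and $0$ is not a critical value. It has twelve critical points with $F_1>0$: eight of index $2$ and four of index $3$.*

*Proof.* Put $\Lambda=\operatorname{diag}(0,-1,1)$ and $A=R^T\operatorname{Ric}_PR$. For skew-symmetric $\Xi$ we have $F_1(P,Re^\Xi)=\langle A,e^\Xi\Lambda e^{-\Xi}\rangle$. Since the diagonal entries of $\Lambda$ are distinct, the linear term in $\Xi$ vanishes exactly when $A$ is diagonal, say $A=\operatorname{diag}(\rho_1,\rho_2,\rho_3)$. Each ordering of the eigenvalues arises from four rotations $R$. At such a rotation,
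$$F_1(P,Re^\Xi)=\rho_3-\rho_2-(\rho_1-\rho_2)\Xi_{12}^2-(\rho_3-\rho_1)\Xi_{13}^2-2(\rho_3-\rho_2)\Xi_{23}^2+O(|\Xi|^3).$$
So the critical point is non-degenerate and its value is not zero. Three orderings have $\rho_3>\rho_2$. The index is $3$ for the one with $\rho_2<\rho_1<\rho_3$, and it is $2$ for the other two. ∎
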